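\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Copt}{\mathcal C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Coulomb Riesz means below the critical exponent]{Optimal constants for Coulomb Riesz means\\ below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three dimensions the Riesz means of the Coulomb Hamiltonian are bounded by their phase space integral exactly for exponents $\gamma\geq2/3$. We find the optimal constant and all cases of equality for every $0<\gamma<2/3$. As $\gamma$ increases, the number of energy levels in the optimizer runs through all positive integers in order. This proves a numerical prediction of Frank, Helffer and Nicoleau. We also obtain sharp asymptotics at the critical exponent. Analogous results hold for all exponents in high dimensions, and near the critical exponent in every dimension $d\geq4$.
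\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\geq3$ and $0<\gamma<d/2$. This paper is about the smallest constant $\Copt_d(\gamma)$ such that
\begin{equation}\label{eq:main}
\Tr(-h^2\Delta-\kappa|x|^{-1}+\mu)_-^\gamma\leq \Copt_d(\gamma)\iint_{\R^d\times\R^d}\left(h^2|\xi|^2-\kappa|x|^{-1}+\mu\right)_-^\gamma\frac{\dd x\dd\xi}{(2\pi)^d}
\end{equation}
for all $h,\kappa,\mu>0$. Put $\gamma_c=2/3$ if $d=3$ and $\gamma_c=1$ if $d\geq4$. For $\gamma\geq\gamma_c$ the inequality holds with constant one and is strict. This is due to Frank, Helffer and Nicoleau \cite[Theorem 1]{FHN} for $d=3$ and to Carvalho Corso, Weidl and Zeng \cite[Theorem 1.1]{CWZ} for $d\geq4$. For $0<\gamma<\gamma_c$ one has $\Copt_d(\gamma)>1$; see \cite{FHN} and the companion work quoted there. The value of the constant in this range was left open.

The $n$-th energy level of $-h^2\Delta-\kappa|x|^{-1}$ is $-\kappa^2/(2h\nu_n)^2$ and has multiplicity $m_n$, where
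\[
\nu_n=n+\frac{d-3}2,\qquad m_n=\frac{(n+d-3)!\,(2n+d-3)}{(d-1)!\,(n-1)!},\qquad n\geq1 .
\]
For $d=3$ these numbers are $n$ and $n^2$. The constant needed to control the lowest $N$ levels is
\[
K_N(\gamma):=\frac{d!\,\Gamma(\frac d2)}{2\,\Gamma(\frac d2-\gamma)\,\Gamma(1+\gamma)}\ \max_{0\leq E\leq\nu_N^{-2}}E^{\frac d2-\gamma}\sum_{n=1}^Nm_n(\nu_n^{-2}-E)^\gamma .
\]
For $0<\gamma<1$ the function being maximized is strictly log-concave, and we denote its maximizer by $E_N(\gamma)$. It is easy to see that $\Copt_d=\sup_NK_N$, so the problem is to decide which $N$ gives the supremum. We call $N$ \emph{optimal} if $K_N(\gamma)=\Copt_d(\gamma)$. Equality holds in \eqref{eq:main} precisely when $4h^2\mu/\kappa^2=E_N(\gamma)$ for an optimal $N$, and the operator in \eqref{eq:main} then has exactly $N$ negative levels (Lemma \ref{lem:basic}).

Our main result solves this problem in three dimensions.

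\begin{theorem}\label{main3d}
Let $d=3$. There are numbers $0=\gamma_0<\gamma_1<\gamma_2<\dots$ converging to $2/3$ such that:
\begin{enumerate}
\item[(a)] If $0<\gamma<2/3$, then $\Copt_3(\gamma)=K_N(\gamma)$ if and only if $\gamma_{N-1}\leq\gamma\leq\gamma_N$. In particular, for $0<\gamma\leq\gamma_1$,
\[
\Copt_3(\gamma)=\frac{3\sqrt\pi}{2\,\Gamma(\frac32-\gamma)\,\Gamma(1+\gamma)}\Big(\frac{2\gamma}3\Big)^\gamma\Big(1-\frac{2\gamma}3\Big)^{\frac32-\gamma}.
\]
\item[(b)] If $\gamma_{N-1}<\gamma<\gamma_N$, equality holds in \eqref{eq:main} if and only if $4h^2\mu/\kappa^2=E_N(\gamma)$. If $\gamma=\gamma_N$, it holds if and only if $4h^2\mu/\kappa^2\in\{E_N(\gamma),E_{N+1}(\gamma)\}$.
\item[(c)] The function $\Copt_3$ is real analytic on each interval $(\gamma_{N-1},\gamma_N)$, and its derivative has a positive jump at each $\gamma_N$, $N\geq1$.
\end{enumerate}
Moreover, for $N\geq1$, $\gamma_N$ is the unique solution of $K_N(\gamma)=K_{N+1}(\gamma)$ in $(3/5,2/3)$, and $0.6<\gamma_1<0.61<\gamma_2$.
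\end{theorem}

This picture was predicted on numerical grounds in \cite[end of Section 1]{FHN}, with $\gamma_1\approx0.6028$ and $\gamma_2\approx0.6134$.

The next theorem describes the approach to the critical exponent. With $\zeta(s,\theta)$ the Hurwitz zeta function, set
\[
B_\gamma:=2^\gamma\max_{0<\theta\leq1}\zeta(-\gamma,\theta),\qquad
L_\gamma:=\left(\frac{(3-2\gamma)\,|\zeta(2\gamma-2)|}{(1+\gamma)\,B_\gamma}\right)^{1/(2-3\gamma)} .
\]

\begin{theorem}\label{asymp}
Let $d=3$ and let $N$ be optimal for $\gamma$. As $\delta:=2-3\gamma\downarrow0$, we have $N=L_\gamma+O(\delta^{-1})$ and
\[
\Copt_3(\gamma)=1+\frac{3\sqrt\pi\,B_\gamma}{4\,\Gamma(\frac52-\gamma)\,\Gamma(1+\gamma)}\ \frac{\delta}{L_\gamma^{1+\gamma}}\left(1+O\Big(\frac1{\delta L_\gamma}\Big)\right).
\]
In particular, $2/3-\gamma_N\sim\Lambda/\log N$ as $N\to\infty$, where $\Lambda=\frac13\log(|\zeta(-2/3)|/B_{2/3})>0$.
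\end{theorem}

Numerically, $\Lambda\approx0.1192$. Thus the number of levels is exponentially large, and $\Copt_3-1$ is exponentially small, in $(2/3-\gamma)^{-1}$. The same phenomenon occurs in higher dimensions.

\begin{theorem}\label{highd}
Let $d\geq4$. There are $N_d\geq1$ and numbers $0\leq\gamma_{N_d-1}<\gamma_{N_d}<\dots$, depending on $d$ and converging to $1$, such that:
\begin{enumerate}
\item[(a)] If $\gamma_{N_d-1}<\gamma<1$, then $\Copt_d(\gamma)=K_N(\gamma)$ if and only if $N\geq N_d$ and $\gamma_{N-1}\leq\gamma\leq\gamma_N$.
\item[(b)] If $d$ is sufficiently large, then $\gamma_{N_d-1}=0$, so that {\rm(a)} covers all $0<\gamma<1$.
\item[(c)] As $\gamma\uparrow1$, every optimal $N$ satisfies
\[
(1-\gamma)N^{1-\gamma}\to\frac32\quad(d=4),\qquad N^{1-\gamma}\to\frac{(d-1)(d-3)}{d-4}\quad(d\geq5),
\]
and $\Copt_d(\gamma)-1\sim\frac{d(d-2)}{48}(1-\gamma)N^{-1-\gamma}$.
\end{enumerate}
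\end{theorem}

We expect (b) to hold for every $d\geq4$, but we do not prove this. What remains is a finite set of dimensions $d\geq4$, with $\gamma$ bounded away from $1$.

We briefly place these results in context. Lieb and Thirring \cite{LT} conjectured that, for general potentials, the optimal constant is either the semiclassical constant or the constant for one bound state; see \cite{FLW} for an account. This alternative has recently been established in one dimension \cite{RS,OAI}, while it is known to fail in some other cases \cite{GGM,FGL}. For Coulomb potentials in the plane it holds for all $0<\gamma<1$ \cite[Theorem 2]{FHN}. Theorem \ref{main3d} shows that for Coulomb potentials in $\R^3$ it fails exactly when $\gamma_1<\gamma<2/3$. The optimal Coulomb constant for $\gamma=0$ and $d\geq3$ was found in \cite{CWZ}, using a closed formula for the counting function.

The difficulty for $\gamma>0$ is that no closed formula is available, while the numbers $K_N$ lie very close together and have to be compared for all $N$ at once. We start from the Abel--Plana representation used in \cite{FHN}. It splits the trace into a smooth part and an oscillating part; the role of such oscillations for $\gamma<1$ goes back to Helffer and Robert \cite{HR}. We treat the phase of the oscillation as an independent variable. This extends $K_N(\gamma)$ to real $N$, as the closed formula does in \cite{CWZ} for $\gamma=0$. We then show that all critical points in $N$ are maxima, and that a mixed derivative in $N$ and $\gamma$ has a sign. The proof for $d=3$ uses a short list of numerical values of zeta, gamma and elementary functions, which are stated where they are needed.

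\section{Initial reductions}

Throughout, $0<\gamma<1$ and $p:=1+\gamma$. Subscripts $\gamma,t,\theta,\nu$ on functions of these variables denote partial derivatives.

\subsection{Scaling and truncated sums}

By scaling we may take $\kappa=2$ and $\mu=1$, so that $4h^2\mu/\kappa^2=h^2$. Let
\[
F(s):=s^{d-1-2\gamma}(1-s^2)^\gamma,\qquad I:=\int_0^1F\dd s=\frac{\Gamma(\frac d2-\gamma)\Gamma(p)}{2\,\Gamma(\frac d2+1)},\qquad\omega(\nu):=\prod_j\Big(1-\frac{j^2}{\nu^2}\Big),
\]
where $j$ runs over the positive numbers among $\frac{d-3}2,\frac{d-5}2,\dots$. Then $m_n=\frac2{(d-1)!}\nu_n^{d-1}\omega(\nu_n)$, and the phase space integral equals $\frac2{(d-1)!}h^{-d}I$; see \cite[Subsection 2.5]{FHN}. Hence the quotient of the trace and the integral is $G/I$, where
\[
G(\gamma,h):=h\sum_{h\nu_n<1}\omega(\nu_n)F(h\nu_n).
\]
For $0<h<1/\nu_N$ let $G_N(\gamma,h)$ be the sum of the first $N$ terms, and let
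\[
M_N(\gamma):=\sup_hG_N(\gamma,h)=IK_N(\gamma).
\]
We put $u_n:=(h\nu_n)^{-2}-1$ and write $\langle\cdot\rangle$ for the average over $n\leq N$ with weights proportional to $m_nu_n^\gamma$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $G_N(\gamma,\cdot)$ has a unique critical point $h_N$, where it attains $M_N$, and $M_N$ is real analytic in $\gamma$. We have $\sup_hG=\sup_NM_N$. The maximizers of $G$ are the $h_N$ with $N$ optimal, and these satisfy $\nu_N<1/h_N\leq\nu_{N+1}$.
\item[(b)] For any $h<1/\nu_N$ we have, with $r:=\frac{2\gamma}{d-2\gamma}\langle1/u\rangle$,
\[
G_N(\gamma,h)\leq M_N(\gamma)\leq\big(e^{r-1}/r\big)^{d/2-\gamma}\,G_N(\gamma,h).
\]
\item[(c)] For $N\geq2$, the quotient $M_N/M_1$ has positive derivative on $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of $E=h^2$, $\log G_N$ has negative second derivative, and its first derivative runs from $+\infty$ to $-\infty$. This gives the first sentence of (a). The rest follows since $G_N\leq G$, with equality precisely for $\nu_N<1/h\leq\nu_{N+1}$.

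By Jensen's inequality and $1-y\leq e^{-y}$,
\[
\frac{G_N(\gamma,h\sqrt x)}{G_N(\gamma,h)}=x^{d/2-\gamma}\Big\langle\Big(1-\frac{x-1}u\Big)^\gamma\Big\rangle\leq\big(xe^{-r(x-1)}\big)^{d/2-\gamma}.
\]
Maximizing in $x$ gives (b). Differentiating the identity at $x=1$ shows that $r=1$ at $h=h_N$. At this point, again by Jensen's inequality,
\[
(\log M_N)'=\langle\log u\rangle\geq-\log\langle1/u\rangle=\log\frac{2\gamma}{d-2\gamma},
\]
with equality if and only if $N=1$. This gives (c).
\end{proof}

Part (c) is a differential form of the comparison used for $d=2$ in \cite[Subsection 2.6]{FHN}.

The function $M_N$ is continuous up to $\gamma=1$, being a maximum over a fixed compact interval. The strict inequalities at $\gamma_c$ from \cite{FHN,CWZ} therefore imply that, for each fixed $N$,
\begin{equation}\label{eq:fixedN}
M_N(\gamma)<I\qquad\text{for all $\gamma<\gamma_c$ sufficiently close to $\gamma_c$}.
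\end{equation}

\subsection{Reduction to a function of two real variables}

From now on we write $h=e^t$. Let $0\leq\gamma_-<\gamma_c$ and $h_*>0$. Suppose that $\Phi(\gamma,t,\theta)$ is a smooth function such that, on its domain,
\begin{equation}\label{eq:interp}
G_N(\gamma,h)=I+c(\gamma)\,\Phi(\gamma,t,\theta)\qquad\text{whenever }1/h=\nu_N+\theta,
\end{equation}
with a smooth $c>0$. Suppose also that the domain contains a neighborhood of the graph of a smooth function $\vartheta(\gamma,t)\in(0,1)$, defined for $\gamma_-<\gamma<\gamma_c$ and $h<h_*$. We consider the following conditions on this graph.
\begin{enumerate}
\item[(H1)] $\Phi_\theta=h\Phi_t$ and $h|\vartheta_t|<1$.
\item[(H2)] Where $\Phi_t=0$, the Hessian of $\Phi$ in $(t,\theta)$ is negative definite.
\item[(H3)] $\Phi_{\gamma t}+\vartheta_t\Phi_{\gamma\theta}<0$.
\item[(H4)] For fixed $\gamma$, $\Phi$ is positive for small $h$ and tends to $0$ as $h\to0$.
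\end{enumerate}

\begin{proposition}\label{prop:crit}
Assume {\rm(H1)--(H4)} and let $\nu_{N_*}>1/h_*-\inf\vartheta$. Then there are $N_0\geq N_*$ and $\gamma_-=\tilde\gamma_{N_0-1}<\tilde\gamma_{N_0}<\dots\to\gamma_c$ such that, for $\gamma_-<\gamma<\gamma_c$ and $N\geq N_*$,
\[
M_N=\sup_{n\geq N_*}M_n\quad\Longleftrightarrow\quad N\geq N_0\ \text{ and }\ \tilde\gamma_{N-1}\leq\gamma\leq\tilde\gamma_N .
\]
This supremum exceeds $I$. The difference $M_{N+1}-M_N$ is positive for $N_*\leq N<N_0$. For $N\geq N_0$ it has the sign of $\gamma-\tilde\gamma_N$, and its zero is simple.
\end{proposition}

\begin{proof}
By (H1), $\nu:=e^{-t}-\vartheta$ has negative $t$-derivative. We use it in place of $t$ as a coordinate on the graph. Its range contains $[\nu_{N_*},\infty)$. Let $g(\gamma,\nu)$ be the value of $\Phi$ on the graph. The equation in (H1) says that $\Phi$ is stationary under variations of $(t,\theta)$ that fix $e^{-t}-\theta$. By \eqref{eq:interp} and Lemma \ref{lem:basic}(a), it follows that
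\[
M_N=I+c\,g(\gamma,\nu_N),\qquad g_\nu=-h\Phi_t,\qquad g_\gamma=\Phi_\gamma .
\]
If $g_\nu=0$, then $\Phi_t=\Phi_\theta=0$, so $g_{\nu\nu}<0$ by (H2). Hence $g(\gamma,\cdot)$ has at most one critical point, and it is a maximum. With $D_N:=(M_{N+1}-M_N)/c$, we obtain
\begin{equation}\label{eq:unimodal}
D_N(\gamma)\leq0\quad\Longrightarrow\quad D_{N+1}(\gamma)<0 .
\end{equation}
Condition (H3) says that $g_{\gamma\nu}>0$, so $D_N'>0$.

If $D_N\leq0$ on all of $(\gamma_-,\gamma_c)$, then \eqref{eq:unimodal} and (H4) give $M_N>I$ there, contrary to \eqref{eq:fixedN}. Hence $D_N$ has the sign of $\gamma-\tilde\gamma_N$ for some $\tilde\gamma_N\in[\gamma_-,\gamma_c)$. By (H4), for every $\gamma$ some $D_N(\gamma)$ is negative, so $\sup_N\tilde\gamma_N=\gamma_c$. Let $N_0$ be the first index with $\tilde\gamma_{N_0}>\gamma_-$. Applying \eqref{eq:unimodal} at $\gamma=\tilde\gamma_N$ shows inductively that $\tilde\gamma_{N+1}>\tilde\gamma_N$ for $N\geq N_0$. The assertions now follow from the signs of the $D_N$ and from (H4).
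\end{proof}

\section{Proof of Theorems \ref{main3d} and \ref{asymp}}

In this section $d=3$. Unless stated otherwise, we work in the region
\[
3/5\leq\gamma\leq2/3,\qquad0.3\leq\theta\leq0.4,\qquad0<h\leq h_*:=0.435 .
\]
We set $q:=3-2\gamma$ and $\lambda:=2-\frac32\gamma$. Then $\delta=q-p\in[0,\frac15]$, and
\[
h^2<0.19,\qquad1\leq\lambda\leq1.1,\qquad\lambda p\leq1.76,\qquad\lambda(p+1)\leq2.86 .
\]

\subsection{The representation formula}

Let $P(s):=(1-s)^{2-2\gamma}(1-s/2)^\gamma$ and $c_0:=2^{1-\gamma}\sin\pi\gamma$. Define
\[
\mathcal L[\phi]:=2\im\int_0^\infty\frac{\phi(-iy)\dd y}{e^{2\pi(y-i\theta)}-1},\qquad Z:=\mathcal L[s^\gamma P(hs)],\qquad a:=c_0\int_0^\infty\frac{y^{q-1}(1+h^2y^2)^\gamma}{e^{2\pi y}-1}\dd y .
\]

\begin{lemma}
The function $\Phi:=h^pZ-h^qa$ satisfies \eqref{eq:interp} with $c=2^\gamma$.
\end{lemma}

\begin{proof}
We follow \cite[Lemma 7]{FHN}, where $\gamma=2/3$. Let $1/h=N+\theta$ and integrate $\pi F(s)\cot(\pi s/h)$ around the strip $0<\re s<1$. In the upper half plane write $\cot(\pi s/h)=-i-2i/(e^{-2\pi is/h}-1)$, and in the lower one use complex conjugation. Since $F$ grows polynomially and $F(s)/s$ is integrable at $0$, this gives
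\[
G_N-I=2h\im\int_0^\infty\left(\frac{F(1+ihy)}{e^{2\pi(y-i\theta)}-1}-\frac{F(ihy)}{e^{2\pi y}-1}\right)\dd y .
\]
Now insert $F(1-s)=(2s)^\gamma P(s)$ and $\im F(iy)=\sin(\pi\gamma)\,y^{q-1}(1+y^2)^\gamma$.
\end{proof}

Expanding the kernel in a geometric series and using Hurwitz's formula \cite[(25.11.9)]{NIST}, we find $\mathcal L[s^\alpha]=\zeta(-\alpha,\theta)$ for $\alpha>0$. With $R(s):=P(s)-1+\lambda s$ we therefore have
\[
Z=z+\lambda hw+\rho,\qquad z:=\zeta(-\gamma,\theta),\quad w:=-\zeta(-1-\gamma,\theta),\quad\rho:=\mathcal L[s^\gamma R(hs)].
\]
Note that $w_\theta=-pz$, $z_\theta=\gamma\zeta(1-\gamma,\theta)$ and $z_{\theta\theta}=-\gamma(1-\gamma)\zeta(2-\gamma,\theta)$.

\subsection{Estimates for the individual terms}

The number $W=e^{2\pi(y-i\theta)}$ has negative real part, so $|W-1|\geq\max\{|W|,|W+1|\}$. It follows that
\begin{equation}\label{eq:kernel}
|\partial_\theta^j(W-1)^{-1}|\leq(2\pi)^je^{-2\pi y},\qquad j=0,1,2 .
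\end{equation}
Let $\psi=\Gamma'/\Gamma$ and $0.6\leq\alpha\leq4$. The mean of $|\log(-iy)|^2$ with respect to the weight $y^\alpha e^{-2\pi y}$ is $(\psi(\alpha+1)-\log2\pi)^2+\psi'(\alpha+1)+\pi^2/4$. It decreases in $\alpha$, and it is less than $6.3$ because $\psi(1.6)>0.126$ and $\psi'(1.6)<0.86$. Hence
\begin{equation}\label{eq:moments}
2\int_0^\infty y^\alpha|\log(-iy)|^ke^{-2\pi y}\dd y\leq6.3^{k/2}A_\alpha\quad(k=0,1,2),\qquad A_\alpha:=\frac{2\,\Gamma(\alpha+1)}{(2\pi)^{\alpha+1}} .
\end{equation}
The numbers $A_\alpha$ also decrease, and $\Gamma(1.6)<0.894$ gives $A_\gamma\leq0.095$, $A_{\gamma+1}\leq0.0241$ and $A_{\gamma+3}\leq A_{\gamma+2}\leq0.01$.

\begin{lemma}\label{lem:z}
We have
\begin{gather*}
0.106\leq pz\leq0.115+0.05\,\delta,\qquad(pz)_\gamma<0,\qquad-2.03\leq z_{\theta\theta}\leq-1.34,\\
0.082\leq z_\theta|_{\theta=0.3}\leq0.126,\qquad-0.086\leq z_\theta|_{\theta=0.4}\leq-0.034,\\
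-0.002\leq w\leq0.0121,\qquad w\leq0.0068+z_\theta/20,\qquad w_\gamma\leq0.04 .
\end{gather*}
\end{lemma}

\begin{proof}
We use the following values, each correct within $10^{-5}$. They are obtained from the Euler--Maclaurin formula for $\zeta(s,\theta+2)=\zeta(s,\theta)-\theta^{-s}-(\theta+1)^{-s}$.
\[
\begin{array}{ccrrr}
\toprule
\gamma&\theta&z&z_\theta&w\\
\midrule
3/5&0.3&0.07502&0.08427&0.01074\\
3/5&0.4&0.07468&-0.08369&-0.00146\\
2/3&0.3&0.06392&0.12286&0.01199\\
2/3&0.4&0.06790&-0.03714&0.00078\\
\bottomrule
\end{array}
\]
By \eqref{eq:kernel} and \eqref{eq:moments},
\[
|z|\leq0.095,\quad|z_\gamma|\leq0.24,\quad|z_{\gamma\gamma}|\leq0.6,\quad|z_{\gamma\gamma\theta}|\leq3.8,\quad|z_{\gamma\theta\theta}|\leq9.5,\quad|w_{\gamma\gamma}|\leq0.152 .
\]
If $|f''|\leq M$ on $[3/5,2/3]$, then $f$ is within $M/1800$ of its linear interpolant, and $f'$ is within $M/30$ of the slope of that interpolant. This gives the bounds on $z_\theta$. It also gives $z_\gamma\leq-0.08$ for $\theta\in\{0.3,0.4\}$. Interpolating in $\theta$, we get $z_\gamma\leq-0.08+9.5/800<-0.068$ everywhere. Hence $(pz)_\gamma\leq0.095-1.6\cdot0.068<0$.

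The trapezoid and midpoint inequalities for convex functions give
\[
\tfrac12(1+\theta)^{\gamma-2}+\frac{(1+\theta)^{\gamma-1}}{1-\gamma}\leq\zeta(2-\gamma,\theta)-\theta^{\gamma-2}\leq\frac{(\frac12+\theta)^{\gamma-1}}{1-\gamma}.
\]
Therefore
\begin{align*}
-z_{\theta\theta}&\geq\tfrac29\big(0.4^{-4/3}+\tfrac12\cdot1.4^{-1.4}\big)+0.6\cdot1.4^{-0.4}>1.34,\\
-z_{\theta\theta}&\leq0.24\cdot0.3^{-1.4}+\tfrac23\cdot0.8^{-0.4}<2.03 .
\end{align*}
Since $pz$ is concave in $\theta$ and decreasing in $\gamma$, we have $pz\geq\frac53\cdot0.0639>0.106$. Moreover, $z$ is at most the value of $z+z_\theta^2/2.68$ at $\theta=0.4$. This gives $pz\leq0.124$ for $\gamma=3/5$ and $pz\leq0.1141$ for $\gamma=2/3$. Interpolation with $|(pz)_{\gamma\gamma}|\leq1.5$ yields the upper bound on $pz$.

Finally, $w$ and $w-z_\theta/20$ decrease in $\theta$, since $pz\geq0.106>2.03/20$. The function $w_\gamma$ increases in $\theta$, since $(pz)_\gamma<0$. So the remaining bounds need only be checked at $\theta=0.3$ or $\theta=0.4$, where they follow by interpolation in $\gamma$.
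\end{proof}

\begin{lemma}\label{lem:rho}
We have $|\partial_t^k\partial_\theta^j\rho|\leq0.002\cdot2^k(2\pi)^jh^2$ for $k+j\leq2$, and $|\partial_t^k\partial_\theta^j\rho_\gamma|\leq0.02\cdot2^k(2\pi)^jh^2$ for $k+j\leq1$.
\end{lemma}

\begin{proof}
We have $R(0)=R'(0)=0$ and $R''=(1-\gamma)U/V$, where
\[
U=\tfrac12(2-s)^2-\tfrac\gamma4(3-s)^2,\qquad V=(1-s)^{2\gamma}(1-s/2)^{2-\gamma}.
\]
For $s=iy$ with $y\in\R$,
\[
|U|^2\leq0.43+1.21y^2+0.13y^4\leq(1+y^2)(1+y^2/4)\leq|V|^2 .
\]
Also $|U_\gamma|\leq\frac94|V|$ and $|V_\gamma/V|\leq\frac52|s|$. Hence $|R''|\leq0.4$ and $|R''_\gamma|\leq2+|s|$ on the imaginary axis. Integration gives
\[
|(s\partial_s)^kR|\leq0.2\cdot2^k|s|^2\quad(k\leq2),\qquad|(s\partial_s)^kR_\gamma|\leq2^k\big(|s|^2+\tfrac14|s|^3\big)\quad(k\leq1).
\]
Since $\partial_t$ acts on $R(hs)$ as $s\partial_s$, the claims follow from \eqref{eq:kernel} and \eqref{eq:moments}.
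\end{proof}

\begin{lemma}\label{lem:b}
The function $b:=qa+a_t$ satisfies
\[
0.1448\leq b\leq0.167,\qquad0.021h^2\leq b_t\leq0.032h^2,\qquad b_\gamma\geq-0.004 .
\]
If $\delta\leq1/8$, then $b\geq0.1516$.
\end{lemma}

\begin{proof}
The value of $b$ at $h=0$ is
\[
b_0=c_0\,\Gamma(q+1)\zeta(q)(2\pi)^{-q}=2^{-\gamma}q\,|\zeta(2\gamma-2)| .
\]
Using $\psi(x)<\log x-\frac1{2x}$ and $-\zeta'(q)/\zeta(q)>\frac{\log2}4+\frac{\log3}9$, we find
\begin{align*}
(\log b_0)'&=-\log2+\pi\cot\pi\gamma+2\log2\pi-2\psi(q+1)-2\zeta'(q)/\zeta(q)\\
&\geq-0.694-1.814+3.675-1.703+0.59>0 .
\end{align*}
For $\gamma=3/5$, $5/8$ and $2/3$, the values of $b_0$ are $0.14487$, $0.15165$ and $0.16295$, within $10^{-5}$.

With $v=h^2y^2$, differentiation gives
\begin{equation}\label{eq:bt}
b_t=2\gamma c_0\int_0^\infty\frac{y^{q-1}\,v\,(1+v)^{\gamma-2}(q+2+3v)}{e^{2\pi y}-1}\dd y .
\end{equation}
By Bernoulli's inequality, $1-v\leq(1+v)^{\gamma-2}(1+\frac{3v}{q+2})\leq1$. Hence
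\[
b_2h^2\Big(1-\frac{(q+2)(q+3)}{4\pi^2}h^2\Big)\leq b_t\leq b_2h^2,\qquad b_2:=b_0\,\frac{2\gamma(q+1)(q+2)\,\zeta(q+2)}{4\pi^2\,\zeta(q)} .
\]
We have $12.7<2\gamma(q+1)(q+2)<13.1$, $1.88<\zeta(q)<2.13$ and $1.09<\zeta(q+2)<1.11$. Thus $0.0238<b_2<0.032$. This proves the bounds on $b_t$ and, after integration in $t$, those on $b$.

The logarithmic $\gamma$-derivative of the integrand in \eqref{eq:bt}, including the prefactor, is at least
\[
-\log2+\pi\cot\pi\gamma+\frac1\gamma-\frac2{q+2}-2\log y\geq-2-2\log y\geq-2y .
\]
So $b_{t\gamma}\geq-\frac{q+2}\pi b_2h^2\geq-0.04h^2$, and therefore $b_\gamma\geq b_0'-0.02h^2\geq-0.004$.
\end{proof}

\subsection{Verification of the hypotheses}

\begin{proposition}\label{prop:3d}
There is a function $\vartheta$ with values in $(0.3,0.4)$ such that {\rm(H1)--(H4)} hold with $\gamma_-=3/5$ and $h_*=0.435$.
\end{proposition}

\begin{proof}
\emph{Step 1. Consequences of the lemmas.} Set
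\[
Y:=pZ+Z_t,\qquad X:=h^{-p}\Phi_t=Y-h^\delta b,\qquad H:=h^{-p}(\Phi_\theta-h\Phi_t)=Z_\theta-hX .
\]
Since $Z_\theta=z_\theta-\lambda hpz+\rho_\theta$, Lemmas \ref{lem:z} and \ref{lem:rho} give
\begin{equation}\label{eq:Z}
0.1h\leq z_\theta-Z_\theta\leq0.063,\quad|Z_\theta|\leq0.15,\quad-0.15h\leq Z_{t\theta}\leq0,\quad Z_{\theta\theta}\leq-1.25 .
\end{equation}
By \eqref{eq:kernel}, \eqref{eq:moments} and Lemma \ref{lem:rho},
\[
|Z_{\gamma\theta}|\leq2\pi\big(0.24+0.0241(1.5+1.1\cdot2.51)h+0.02h^2\big)<2 .
\]
Next, $Y=pz+\lambda(p+1)hw+\tilde\rho$, where $\tilde\rho=p\rho+\rho_t$ satisfies
\[
|\tilde\rho|\leq0.0014,\qquad|\tilde\rho_t|\leq0.015h^2,\qquad|\tilde\rho_\gamma|\leq0.015 .
\]
As $(\lambda(p+1))_\gamma=-1-3\gamma$, Lemma \ref{lem:z} yields
\[
0.102\leq Y\leq0.142,\qquad-0.006\leq Y_t\leq0.018,\qquad Y_\gamma\leq0.07 .
\]
Finally, $X_t=Y_t-h^\delta(\delta b+b_t)$, so Lemma \ref{lem:b} gives
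\[
X\geq-0.065,\qquad hX\leq0.1448\,h(1-h^{1/5})\leq\frac{0.1448}{5e}<0.011,\qquad-0.046\leq X_t\leq0.018 .
\]

\medskip
\emph{Step 2. Conditions {\rm(H1)} and {\rm(H4)}.} At $\theta=0.3$ we have $H\geq0.082-0.063-0.011>0$. At $\theta=0.4$ we have $H\leq-0.034-0.1h+0.065h<0$. Moreover,
\[
H_\theta=Z_{\theta\theta}-h(pZ_\theta+Z_{t\theta})\leq-1.1,\qquad|H_t|=|Z_{t\theta}-hX-hX_t|\leq0.085 .
\]
So the equation $H=0$ defines a smooth function $\vartheta\in(0.3,0.4)$ with $|\vartheta_t|\leq0.08$. This is (H1). For fixed $\gamma<2/3$ we have $\Phi=h^p(z+o(1))$ as $h\to0$, which gives (H4).

\medskip
\emph{Step 3. Condition {\rm(H2)}.} Consider a point where $H=X=0$. There $Z_\theta=0$ and $Y=h^\delta b$, and the Hessian of $\Phi$ is
\[
h^p\begin{pmatrix}X_t&Z_{t\theta}\\Z_{t\theta}&Z_{\theta\theta}\end{pmatrix}.
\]
By \eqref{eq:Z} we have $z_\theta\leq0.063$, so $w\leq0.01$ by Lemma \ref{lem:z}. Suppose that the Hessian is not negative definite. Then $X_t\geq-(0.15h)^2/1.25$, that is,
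\begin{equation}\label{eq:fail}
h^\delta(\delta b+b_t)\leq Y_t+0.018h^2\leq0.0286h+0.033h^2 .
\end{equation}
Since $h^\delta b=Y\geq0.102$, this gives $\delta\leq0.43h$. Using $h\log(1/h)\leq1/e$, we get $h^\delta\geq e^{-0.43/e}>0.853$. We insert this and $b_t\geq0.021h^2$ into \eqref{eq:fail} and obtain $\delta b\leq0.0413h$. Hence $\delta\leq0.286h<1/8$ and $h^\delta\geq e^{-0.286/e}>0.9$. By Lemma \ref{lem:b},
\[
Y=h^\delta b>0.9\cdot0.1516>0.136 .
\]
On the other hand, Lemma \ref{lem:z} gives
\[
Y\leq0.115+0.05/8+0.0286\cdot0.435+0.0014<0.136 .
\]
This contradiction proves (H2).

\medskip
\emph{Step 4. Condition {\rm(H3)}.} Differentiating $\Phi_t=h^pY-h^qb$ and $\Phi_\theta=h^pZ_\theta$ in $\gamma$, we find
\begin{align*}
h^{-p}(\Phi_{\gamma t}+\vartheta_t\Phi_{\gamma\theta})&=t\,(Y+\vartheta_tZ_\theta+2h^\delta b)+Y_\gamma+\vartheta_tZ_{\gamma\theta}-h^\delta b_\gamma\\
&\leq-|t|\big(0.09+0.28\,e^{-|t|/5}\big)+0.234 .
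\end{align*}
Here $|t|>0.83$. The function $x(0.09+0.28e^{-x/5})$ increases on $[0,5]$, exceeds $0.27$ at $x=0.83$, and exceeds $0.45$ for $x\geq5$. So the right side is negative.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main3d}]
We first compare the lowest three levels. From the formula $M_1=(2\gamma/3)^\gamma(1-2\gamma/3)^{3/2-\gamma}$ we get $M_1(0.6)>0.3643$ and $M_1(0.61)<0.363$. Direct evaluation of $G_N$ and of the number $r$ in Lemma \ref{lem:basic}(b) gives the following rounded values.
\[
\begin{array}{ccccc}
\toprule
\gamma&N&1/h&G_N&r\\
\midrule
0.60&2&2.32&0.36367&0.9795\\
0.61&2&2.32&0.36478&\text{not needed}\\
0.61&3&3.33&0.36449&0.9937\\
\bottomrule
\end{array}
\]
By that lemma, $M_2(0.6)<0.3638$, $M_2(0.61)>0.3647$ and $M_3(0.61)<0.3646$. By Lemma \ref{lem:basic}(c), $M_2-M_1$ therefore has the sign of $\gamma-\gamma_1$ for some $\gamma_1\in(0.6,0.61)$, and this zero is simple.

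Since $1/0.435-0.3<2$, Propositions \ref{prop:crit} and \ref{prop:3d} apply with $N_*=2$. As $M_3(0.61)<M_2(0.61)$, we have $N_0=2$ and $\tilde\gamma_2>0.61$. Put $\gamma_N:=\tilde\gamma_N$ for $N\geq2$. On $(3/5,2/3)$, the difference $M_{N+1}-M_N$ then has the sign of $\gamma-\gamma_N$ for every $N\geq1$. This proves (a) on that interval, as well as the last sentence of the theorem.

By continuity, $M_N(0.6)\leq M_2(0.6)<M_1(0.6)$ for all $N\geq2$. Lemma \ref{lem:basic}(c) then gives $M_N<M_1$ on $(0,0.6]$, which completes (a). Part (b) and the analyticity in (c) follow from Lemma \ref{lem:basic}(a). The jumps in (c) are positive because all the zeros are simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
Let $z_*:=2^{-\gamma}B_\gamma$. By concavity and Lemma \ref{lem:z}, this maximum of $z$ is attained in $(0.3,0.4)$. On the graph of $\vartheta$ we have $z_\theta=O(h)$. Hence, uniformly in $\gamma$,
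\[
Z=z_*+O(h),\qquad Y=pz_*+O(h),\qquad b=b_0+O(h^2),\qquad qa=b_0+O(h^2).
\]
Note that $pz_*/b_0=L_\gamma^{-\delta}$, and that this number is at most $0.125/0.1448<1$.

Let $\gamma>\gamma_2$ and let $N\geq3$ be optimal. The function $g(\gamma,\cdot)$ from the proof of Proposition \ref{prop:crit} then has a critical point in $(N-1,N+1)$. At this point $h^\delta=Y/b\leq0.142/0.1448$, so $h$ is exponentially small in $1/\delta$, and
\[
h^\delta=L_\gamma^{-\delta}(1+O(h)).
\]
The same relation holds for $h_N=h(1+O(h))$. It follows that $1/h_N=L_\gamma+O(1/\delta)$, which is the claim about $N$. Moreover,
\[
\Copt_3(\gamma)-1=\frac{2^\gamma}I\,h_N^p\,(Z-h_N^\delta a)=\frac{B_\gamma}I\,h_N^p\Big(1-\frac pq+O(h_N)\Big).
\]
Since $1-p/q=\delta/q$ and $qI=\frac4{3\sqrt\pi}\Gamma(\frac52-\gamma)\Gamma(p)$, this is the stated formula. Taking $\gamma=\gamma_N$ gives $(2-3\gamma_N)\log N\to3\Lambda$.
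\end{proof}

\section{Proof of Theorem \ref{highd}}

Let $d\geq4$. We reuse the letters of the previous section for the analogous objects, and put
\[
\epsilon:=1-\gamma,\qquad\tau:=dh,\qquad\chi:=\frac{2^\gamma}{d^pI},\qquad\sigma:=\sum_jj^2=\frac{(d-1)(d-2)(d-3)}{24},
\]
with $j$ as in the definition of $\omega$. We work in the region
\begin{equation}\label{eq:regime}
\tau<\min\{\tau_0,13/d\},\qquad\text{and, if $d=4$, also }\epsilon<\tau_0 ,
\end{equation}
where $\tau_0$ is a small absolute constant. In Steps 1--4 all implied constants are independent of $d$ and $\gamma$, and $x\asymp y$ means that $x/y$ lies between two positive constants. By the formula for $I$, both $\log\chi$ and $(\log\chi)'$ are bounded.

\medskip
\emph{Step 1. The representation formula.} Let $f(\nu):=h\,\omega(\nu)F(h\nu)$. Put $\ell=1$ for even $d$ and $\ell=\frac12$ for odd $d$. Then $f$ vanishes at those of the points $\ell+\frac12,\ell+\frac32,\dots$ that lie below $\nu_1$. The midpoint Abel--Plana formula on $[\ell,\nu_N-\frac12]$ (compare \cite[Lemma 9]{FHN}) gives
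\[
G_N=f(\nu_N)+\int_\ell^{\nu_N-1/2}f\dd\nu+2\im\int_0^\infty\frac{f(\ell+iy)-f(\nu_N-\frac12+iy)}{e^{2\pi y}+1}\dd y .
\]
We have $f(1/h-s)=2^\gamma h^p\phi(s)$, where
\[
\phi(s):=s^\gamma P(s),\qquad P(s):=\omega(1/h-s)\,(1-hs)^{d-1-2\gamma}(1-hs/2)^\gamma .
\]
Hence \eqref{eq:interp} holds for $0<\theta<1$ with $c=I$ and $\Phi=S+\chi\tau^pZ$, where
\begin{align*}
S(\gamma,t)&:=-1+\frac1I\int_\ell^{1/h}f\dd\nu+\frac2I\im\int_0^\infty\frac{f(\ell+iy)}{e^{2\pi y}+1}\dd y,\\
Z(\gamma,t,\theta)&:=\phi(\theta)-\int_0^{\theta+1/2}\phi\dd s+2\im\int_0^\infty\frac{\phi(\theta+\frac12+iy)}{e^{2\pi y}+1}\dd y .
\end{align*}

\medskip
\emph{Step 2. The oscillating part.} If $P$ is replaced by $1$, then $Z$ becomes $z=\zeta(-\gamma,\theta)$. This is the same summation formula on a half line, continued analytically from $\gamma<-1$. For $0\leq\re s\leq\frac32$, the function $\log P$ and its derivatives of order at most two in $(\gamma,t,s)$ are $O(\sigma h^2+\tau(1+|s|))$. By \eqref{eq:regime}, $\sigma h^2=O(\tau)$. So $P-1$ and its derivatives of order at most two are $O(\tau e^{|s|})$. It follows that
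\begin{equation}\label{eq:Zd}
Z=z+\theta^\gamma e_1+e_2,\qquad z=\theta^\gamma+\zeta(-\gamma,1+\theta),
\end{equation}
where $e_1$, $e_2$ and their derivatives of order at most two in $(\gamma,t,\theta)$ are $O(\tau)$. The function $\zeta(-\gamma,1+\theta)$ is smooth on $[0,1]^2$.

The function $z$ is strictly concave in $\theta$. At $\theta=\frac12$ we have $z>0>z_\theta$, by the identity $\zeta(s,\frac12)=(2^s-1)\zeta(s)$. Since $z_\theta\to\infty$ as $\theta\to0$, the maximum $z_*>0$ of $z$ is attained at some $\theta_0\in(0,\frac12)$. As $\gamma\to0$, the formula $z_\theta=\gamma\theta^{\gamma-1}-1+O(\gamma)$ gives $\theta_0\sim\gamma$ and $z_*\to\frac12$. As $\gamma\to1$, we have $\theta_0\to\frac12$ and $z_*\to\frac1{24}$. Hence $\theta_0\asymp\gamma$ and $z_*\asymp1$.

We now restrict to $|\theta-\theta_0|\leq\theta_0/2$. There $-z_{\theta\theta}=\gamma(1-\gamma)\zeta(2-\gamma,\theta)\asymp1/\gamma$. With $Y:=pZ+Z_t$, formula \eqref{eq:Zd} gives
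\begin{equation}\label{eq:Zd2}
\begin{gathered}
Z-z,\ Z_\theta-z_\theta,\ Z_t,\ Z_{tt},\ Z_{t\theta}=O(\tau),\qquad-Z_{\theta\theta}\asymp1/\gamma,\\
Z_\theta=O(1),\qquad Z_{\gamma\theta}=O(1/\gamma),\qquad Y_\gamma=(p+O(\tau))\,\theta^\gamma\log\theta+O(1)\leq C .
\end{gathered}
\end{equation}

\medskip
\emph{Step 3. The smooth part.} We claim that
\begin{equation}\label{eq:S}
2S=(1+O(\eta))S_t,\quad S_{tt}=(2+O(\eta))S_t,\quad hS_t=O(\tau^{5/2}),\quad S_{\gamma t}\leq C\tau^2,
\end{equation}
with a small quantity $\eta$ specified below.

Let $d\geq5$. Write $\omega(\nu)=\sum_{2k\leq d-2}(-1)^k\sigma_k\nu^{-2k}$. Then $\sigma_1=\sigma$, $\sigma_k\leq\sigma^k/k!$ and $\sum_k\sigma_k\leq d^{d-2}$, and
\[
\int_\ell^{1/h}f\dd\nu=\sum_k(-1)^k\sigma_kh^{2k}\int_{\ell h}^1s^{-2k}F\dd s .
\]
We make three changes in $S$. We extend these integrals down to $0$ when $2k\leq d-3$, we drop the term with $2k=d-2$, and we drop the integral over $y$. For the last one, note that $|f(\ell+iy)|\leq Ch^{d-2}(d+y)^{d-2}(1+y)^3\leq C\tau^{d-2}e^{2y}$. Each change, and its derivatives of order at most two in $(\gamma,t)$, is
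\[
O\big(d^C\tau^{d-2}|\log\tau|^3\big)=O(\tau^{5/2}).
\]
For $2\leq2k\leq d-3$, the quotient
\[
\frac1I\int_0^1s^{-2k}F\dd s=\frac{\Gamma(\frac d2-k-\gamma)\,\Gamma(\frac d2+1)}{\Gamma(\frac d2-k+1)\,\Gamma(\frac d2-\gamma)}
\]
and its first two $\gamma$-derivatives are $O(k^4)$, because $d/(d-2k)\leq2k$. So the terms with $k\geq2$ contribute $O((\sigma h^2)^2)$. Altogether
\[
S=-\alpha\tau^2+O(d^2\tau^4+\tau^{5/2}),\qquad\alpha:=\frac\sigma{d(d-2-2\gamma)}\asymp d,
\]
and this expansion may be differentiated twice. By \eqref{eq:regime}, the error is both $O(\tau^2)$ and $O(\alpha\tau^{5/2})$. Since $\alpha'>0$, we obtain \eqref{eq:S} with $\eta:=\tau^{1/2}$, as well as $S_t=-2\alpha\tau^2(1+O(\eta))$.

Let $d=4$, so that $\omega(\nu)=1-\frac14\nu^{-2}$. Then
\[
IS=-\tfrac14h^2J+h^2k_0(\gamma)+h^{2+2\epsilon}k_1(\gamma,h),\qquad J:=\int_h^1s^{1-2\gamma}\dd s=\frac{1-h^{2\epsilon}}{2\epsilon},
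\]
where $k_0$ and $k_1$ are smooth up to $\gamma=1$ and $h=0$. By \eqref{eq:regime}, $J$ is as large as we wish. We have $IS_t=-\frac12h^2(J+O(1))$, and both $2S-S_t$ and $S_{tt}-2S_t$ are $O(h^{2+2\epsilon})$. Writing $J=\int_0^{|t|}e^{-2\epsilon x}\dd x$, we see that $h^{2\epsilon}|t|\leq J\leq|t|$ and $J_\gamma\geq J^2$. Hence $IS_{\gamma t}\leq h^2(-\frac12J^2+CJ)\leq Ch^2$. This proves \eqref{eq:S} with $\eta:=h^{2\epsilon}/J$.

\medskip
\emph{Step 4. Verification of the hypotheses.} Put $X:=\Phi_t/(\chi\tau^p)=Y+S_t/(\chi\tau^p)$ and $H:=Z_\theta-hX$. By \eqref{eq:Zd2} and \eqref{eq:S},
\[
H=z_\theta+O(\tau^{1/2}),\qquad H_t=O(\tau^{1/2}),\qquad-H_\theta\asymp1/\gamma .
\]
At $\theta=\theta_0/2$ and $\theta=3\theta_0/2$, the function $z_\theta$ has opposite signs and is bounded away from zero. So $H=0$ defines a smooth function $\vartheta=\theta_0+O(\gamma\tau^{1/2})$ with $\vartheta_t=O(\gamma\tau^{1/2})$. This is (H1).

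On the graph of $\vartheta$ we have $Z=z_*+O(\tau)$ and $Y=pz_*+O(\tau)$. For fixed $d$ and $\gamma$ we have $S=O(\tau^2)$, and (H4) follows. Condition (H3) holds for small $\tau_0$, since
\begin{align*}
\frac{\Phi_{\gamma t}+\vartheta_t\Phi_{\gamma\theta}}{\chi\tau^p}&=\frac{S_{\gamma t}}{\chi\tau^p}+\Big(\log\tau+\frac{\chi'}\chi\Big)(Y+\vartheta_tZ_\theta)+Y_\gamma+\vartheta_tZ_{\gamma\theta}\\
&\leq\tfrac12z_*\log\tau+C .
\end{align*}

To check (H2), consider a point where $H=X=0$, so that $Z_\theta=0$ and
\begin{equation}\label{eq:balance}
-S_t=\chi\tau^pY .
\end{equation}
The Hessian divided by $\chi\tau^p$ has the off-diagonal entry $Z_{t\theta}=O(\tau)$ and the diagonal entries
\[
pY+Y_t-(2+O(\eta))Y=-\epsilon Y+O(\eta+\tau)\qquad\text{and}\qquad Z_{\theta\theta}\leq-1/C .
\]
It therefore suffices to show that $(\eta+\tau)/\epsilon$ is small at such a point.

For $d\geq5$, equation \eqref{eq:balance} reads
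\begin{equation}\label{eq:balance5}
\tau^\epsilon=\frac{p\chi z_*}{2\alpha}\,(1+O(\tau^{1/2})).
\end{equation}
As $\gamma\to1$, the fraction converges to $\frac{d-4}{(d-1)(d-3)}\leq\frac17$, uniformly in $d$. If $\epsilon\leq\tau^{1/4}$, the left side of \eqref{eq:balance5} would be close to $1$ and the right side below $\frac12$. Hence $\epsilon>\tau^{1/4}$, and $(\eta+\tau)/\epsilon=O(\tau^{1/4})$.

For $d=4$, equation \eqref{eq:balance} reads
\begin{equation}\label{eq:balance4}
h^\epsilon(J+O(1))=2^{1+\gamma}Y .
\end{equation}
So $h^\epsilon$ is small. Consequently $J\asymp1/\epsilon$ and $h^\epsilon\asymp\epsilon$, and $(\eta+\tau)/\epsilon=O(\epsilon^2)$. This completes the verification.

\medskip
\emph{Step 5. Conclusion.} Let $N_*$ be the first index with $\nu_{N_*}>\max\{d/\tau_0,d^2/13\}$. Proposition \ref{prop:crit} applies with this $N_*$ and any $\gamma_-\in[0,1)$, provided $\gamma_-\geq1-\tau_0$ if $d=4$. By \eqref{eq:fixedN} we can choose $\gamma_-$ so that $M_N<I$ on $(\gamma_-,1)$ for all $N<N_*$. These $N$ are then not optimal, and (a) follows with $N_d=N_0$ and $\gamma_N=\tilde\gamma_N$.

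For (b), we show that for large $d$ no $N<N_*$ is optimal for any $0<\gamma<1$, so that we may take $\gamma_-=0$. If $\nu=\nu_n$ is the largest of the $\nu_k$ below $1/h$, then the number of negative eigenvalues is
\[
\sum_{k\leq n}m_k=\frac{2\nu^d}{d!}\Big(1+\frac1{2\nu}\Big)\Big(1+\frac{d-1}{2\nu}\Big)\omega(\nu)\leq\frac2{d!\,h^d}\exp\Big(\frac d{2\nu}-\frac\sigma{\nu^2}\Big).
\]
For $1/h\leq2\sigma/d$ this is at most the phase space volume $2/(d!\,h^d)$. Increasing $\mu$ increases the rescaled $h$. Integrating in $\mu$ as in \cite{AL}, we therefore get $G\leq I$ for $1/h\leq2\sigma/d$ and all $0<\gamma<1$. Since $\sup G>I$, Lemma \ref{lem:basic}(a) shows that an optimal $N$ has $\nu_N>2\sigma/d-1$. As $2\sigma/d\sim d^2/12$, this forces $N\geq N_*$ for large $d$.

For (c), fix $d$ and let $\gamma\to1$. Then $N\to\infty$, and $g(\gamma,\cdot)$ has a critical point within distance one of $\nu_N$. At this point \eqref{eq:balance5} gives the limit of $N^\epsilon$ for $d\geq5$. For $d=4$, \eqref{eq:balance4} gives $h^\epsilon/(2\epsilon)\to\frac13$, that is, $\epsilon N^\epsilon\to\frac32$. Passing from the critical point to $h_N$ changes both sides of \eqref{eq:balance} by factors $1+O(\tau)$. Hence, by \eqref{eq:S},
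\[
\Copt_d(\gamma)-1=S+\chi\tau^pZ=\chi z_*\tau^p\Big(\frac\epsilon2+O(\eta+\tau)\Big).
\]
Here $\eta+\tau=o(\epsilon)$ by Step 4, and $\chi z_*d^p\to d(d-2)/24$. This proves (c). \qed

\end{document}
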